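\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}

\title{Critical temperature and critical exponents of the ABC model with any number of species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the ABC model on an interval with $n$ species of particles, mean densities $r_\a$, and an arbitrary antisymmetric matrix $J$ of mean field couplings. At each temperature the scaled system has a unique density profile for almost every $r$. When $Jr=0$, the condition which replaces $r_\a=v_\a$ in the three species model of Barton, Lebowitz and Speer, we prove that there is a continuous transition at exactly $T_c=\lambda/2\pi$, where $\lambda$ is the spectral radius of $(J_{\a\g}r_\g)$. For $T\ge T_c$ the uniform profile is the only stationary point of the free energy, and for $T<T_c$ a continuum of periodic phases coexist. The amplitude of the order grows like $(T_c-T)^{1/2m}$, with an explicit constant, where the integer $m$ is determined algebraically and can take any value from $1$ to $(n-1)/2$. Examples show that phases can coexist with $Jr\ne0$ when $n=4$, and that a further, first order, transition can occur when $n=5$.
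\end{abstract}

\noindent{\bf Keywords:} multispecies ABC model, phase diagram, critical exponents, Lotka-Volterra equations

\section{Introduction}

A generalized ABC model on an interval was introduced by Barton, Lebowitz and Speer \cite{BLS}. Its three species interact through couplings $v_A,v_B,v_C$, and it was conjectured there, and proved in part, that the model has a phase transition only when the densities $r_\a$ equal the $v_\a$, the transition being of second order and located at $\b_c=2\pi/(3\sqrt{v_Av_Bv_C})$. In this paper we locate the corresponding transition, and find its critical behavior, for any number of species and any couplings.

Each site $i=1,\ldots,N$ carries one particle, of species $\zeta_i\in\{1,\ldots,n\}$, and the number $N_\a>0$ of particles of each species is fixed. Given a real antisymmetric $n\times n$ matrix $J\ne0$, we assign to the configuration $\zeta$ the energy
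\begin{equation}\label{micro}
E(\zeta)=\frac1{2N}\sum_{i<j}J_{\zeta_i\zeta_j}
\end{equation}
and a probability proportional to $e^{-\b E(\zeta)}$. A symmetric part of $J$ would only add a constant to $E$. This measure is reversible for the dynamics in which neighbors exchange, $\a\g\to\g\a$, at rate $e^{\b J_{\a\g}/2N}$.

External fields are already included in \eqref{micro}, since adding $N^{-1}\sum_i i\,\xi_{\zeta_i}$ to the energy amounts, up to a constant, to the substitution
\begin{equation}\label{fields}
J_{\a\g}\to J_{\a\g}+\xi_\g-\xi_\a .
\end{equation}
The model of \cite{BLS} is the case $n=3$, $J_{\a,\a+2}=3v_{\a+1}$, with indices taken cyclically and $\sum_\a v_\a=1$.

Let $r_\a=N_\a/N$. Moving a particle of species $\a$ from site $N$ to site $1$, and shifting the others, changes $E$ by $(Jr)_\a$. The energy is therefore rotation invariant precisely when $Jr=0$. We then call the model \emph{balanced}. For three species this means $r=v$. Any $J$ and $r$ can be balanced by the fields $\xi=Jr$.

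\medskip\noindent{\bf\large Background}\medskip

The ABC model is due to Evans et al.\ \cite{EKKM}, and its weakly asymmetric form to Clincy et al.\ \cite{CDE}. The case $v_\a=1/3$ on the interval was solved in \cite{ACLMMS}. Fayolle and Furtlehner \cite{FF1,FF2} obtained the Lotka-Volterra form of the stationary equations for reversible models with several species, and discussed the transition for three species and for a four species model of lattice curves. In \cite{BLS} the balanced three species problem was reduced to the monotonicity of the period of a planar quadratic center, and this monotonicity was later proved by Long, Liu and Wang \cite{LLW}. For general $n$ and $J$ there is no such reduction to a phase plane.

We instead treat the species one at a time, using a sharp inequality for functions on the circle known as Schwartz's average lemma \cite{S}; an equivalent inequality appears in \cite{EHL}. Near the critical point we compare each density with a Poisson kernel, the extremal function of the Lebedev-Milin inequality. That inequality was used by Mun and Rosenzweig \cite{MR} to prove continuity of the transition in several one-component mean field models on the circle.

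The paper is organized as follows. Section~\ref{scaling} introduces the free energy and states the results. Section~\ref{general} treats arbitrary densities, and Section~\ref{balanced} the balanced case. In Section~\ref{special} we work out examples, two of which show that the full three species conjecture does not carry over to more species. Appendix~\ref{LV} gives a consequence for Lotka-Volterra systems.

\section{Scaling limit}\label{scaling}

In the limit $N\to\infty$, $i/N\to x\in[0,1]$, with limiting mean densities $r_\a>0$, we write the density profiles as $\rho_\a(x)=r_\a f_\a(x)$. Each $f_\a$ is a probability density on $[0,1]$, and
\begin{equation}\label{exclusion}
\sum_\a r_\a f_\a(x)=1 .
\end{equation}
As in \cite{ACLMMS,BLS}, the large deviation functional is, up to a constant,
\begin{align}
\cF_\b(f)&=\sum_\a r_\a\int_0^1f_\a\log f_\a\,dx+\b\,\cE(f),\label{F}\\
\cE(f)&=\frac12\sum_{\a,\g}J_{\a\g}r_\a r_\g\iint_{x<y}f_\a(x)f_\g(y)\,dx\,dy .\nonumber
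\end{align}
Its minimizers are the phases of the system, and all our results concern this variational problem. We denote the minimum by $F(\b)$. The uniform profile $f=\one=(1,\ldots,1)$ has $\cF_\b(\one)=0$. With $M_{\a\g}=J_{\a\g}r_\g$, the Euler-Lagrange equations (ELE) are
\begin{equation}\label{ELE}
f_\a'=\b f_\a\,(Mf)_\a,\qquad f_\a>0,\qquad\int_0^1f_\a\,dx=1 .
\end{equation}

We give $\mathbb C^n$ the inner product $\langle u,w\rangle=\sum_\a r_\a\bar u_\a w_\a$, with norm $\|\cdot\|$. For this product $M$ is antisymmetric, so its norm equals its spectral radius $\lambda>0$. Put
\begin{equation}
\b_c=\frac{2\pi}{\lambda},\qquad H=-\frac i\lambda M,\qquad V=\ker(1-H).
\end{equation}
The operator $H$ is self-adjoint with spectrum in $[-1,1]$. Since $M$ is real, $\ker(1+H)=\bar V$, and in particular $V\ne\{0\}$.

\begin{thm}\label{Tc}
{\bf Critical temperature.} Suppose that $Jr=0$.

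\noindent(a) For $\b\le\b_c$ the uniform profile is the only solution of the ELE, and hence the only minimizer.

\noindent(b) For $\b>\b_c$ every minimizer is nonconstant and extends to a function of least period $1$. Its rotations are distinct minimizers.
\end{thm}

To describe the transition, let $u^k=(u_1^k,\ldots,u_n^k)$, and let $m$ be the largest integer for which the set
\begin{equation}
U=\{u\in\mathbb C^n:\ \|u\|=1,\ \ u,u^2,\ldots,u^m\in V\}
\end{equation}
is nonempty. Define
\begin{equation}\label{Q}
Q_1(w)=\langle w,(1-H)w\rangle,\qquad
Q_k(w)=\frac{k-1}k\Big\langle w,\frac{1-H}{k-H}\,w\Big\rangle\quad(k\ge2).
\end{equation}
These forms are nonnegative and vanish exactly on $V$. As $U$ is compact and $m$ is maximal,
\begin{equation}\label{kappa}
\kappa=\min_{u\in U}Q_{m+1}(u^{m+1})>0 .
\end{equation}

\begin{thm}\label{exponents}
{\bf Critical behavior.} Suppose that $Jr=0$. Then $1\le m\le\dim V\le(n-1)/2$. For $\b>\b_c$ set
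\[
\theta=\frac\b{\b_c}-1,\qquad s=\Big(\frac\theta{(m+1)\kappa}\Big)^{1/m}.
\]
(a) As $\theta\searrow0$ we have $F(\b)\sim-m\kappa s^{m+1}$. Uniformly over minimizers, $\cE(f)\sim-s/\b_c$ and, in $L^2$,
\begin{equation}\label{shape}
f_\a(x)=1+2\sqrt s\,\re\big(u_\a e^{2\pi ix}\big)+o(\sqrt s),
\end{equation}
where $u$, which depends on $f$, attains the minimum in \eqref{kappa}.

\noindent(b) If $\dim V=1$, as is always true for $n\le4$, then for small $\theta>0$ the ELE have exactly one nonconstant solution up to rotation. Moreover $F$ is analytic in $\theta$ there, and the specific heat $-\b^2F''$ jumps by $1/(2\kappa)$ at $\b_c$.
\end{thm}

Thus the transition is continuous for every balanced model. Its order parameter exponent is $1/2m$, and for $m\ge2$ the energy has infinite slope at $\b_c$. Every value of $m$ allowed by the theorem occurs (Section~\ref{cyclic}).

For arbitrary densities we have the following.

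\begin{thm}\label{unique}
{\bf Uniqueness.} (a) For every $J$ and $\b$ the minimizer is unique for Lebesgue almost every $r$ in the simplex.

\noindent(b) Let $J$ be obtained by adding arbitrary fields \eqref{fields} to couplings of absolute value at most $J_*$. If $\b J_*<4n/(n-1)$, then for every $r$ the ELE have exactly one solution.
\end{thm}

For the model of \cite{BLS}, part (b) gives uniqueness for $\b<6$, in place of $\b<4\pi/3$. We do not identify the exceptional densities in (a), which for three species are conjectured in \cite{BLS} to consist of $r=v$ alone. For more species the analogous statement is false, and so is the statement that there is only one transition.

\begin{thm}\label{examples}
(a) There are four species models with $Jr\neq0$ whose minimizer is unique at high temperature but not at low temperature.

\noindent(b) There are balanced five species models which have a second order transition at $\b_c$ and a first order transition, between two ordered phases, at some $\b>\b_c$.
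\end{thm}

\section{General properties of solutions of the ELE}\label{general}

\subsection{Existence and compactness}\label{existence}

It is useful to drop the constraint \eqref{exclusion} and minimize \eqref{F} over the set $\cP$ of all $n$-tuples of probability densities. The energy is bounded on $\cP$, so a minimizing sequence has bounded entropy and therefore a subsequence converging weakly in $L^1$. Along it the primitives of the $f_\a$ converge uniformly, so that $\cE$ converges. The first term of \eqref{F} is weakly lower semicontinuous, and the limit is a minimizer.

Since $J_{\a\a}=0$, the terms of \eqref{F} which involve $f_\a$ are $r_\a\int f_\a(\log f_\a+\b\varphi_\a)$, where
\[
\varphi_\a(x)=\frac12\sum_\g M_{\a\g}\Big(\int_x^1f_\g-\int_0^xf_\g\Big)
\]
is continuous and does not depend on $f_\a$. By the Gibbs variational principle a minimizer satisfies
\begin{equation}\label{chem}
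\log f_\a(x)+\b\varphi_\a(x)=c_\a
\end{equation}
with constants $c_\a$. It is therefore smooth and solves \eqref{ELE}.

Any solution of \eqref{ELE} has $(\sum_\a\rho_\a)'=\b\,\rho\cdot J\rho=0$, and so satisfies \eqref{exclusion} automatically. Hence the minimizers over $\cP$ are exactly those of the original problem, and we may use any element of $\cP$ as a trial profile.

A solution also satisfies $|(\log f_\a)'|\le\b\max|J_{\a\g}|$, and each $f_\a$ takes the value $1$. If $(\b,J)$ converges along a sequence, the corresponding solutions thus have a uniformly convergent subsequence. Its limit is a solution for the limiting parameters. Since $F$ is continuous in $(\b,J)$, a limit of minimizers is a minimizer.

\subsection{Uniqueness for almost all densities}

We prove Theorem~\ref{unique}(a) by the envelope argument familiar from thermodynamics and optimal control. The set $\cP$ does not depend on $r$. For fixed $f\in\cP$ of finite entropy, \eqref{F} is a quadratic polynomial in $r$, with second derivatives bounded independently of $f$. So for a large constant $C$ the function $F-C\sum_\a r_\a^2$ is an infimum of concave functions of $r$. It is therefore concave, and $F$ is differentiable almost everywhere on the open simplex.

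Let $f$ and $g$ be minimizers at a point of differentiability. Both of their polynomials touch $F$ from above there, so they have the same derivatives along the simplex. By \eqref{chem}, evaluated at $x=0$,
\[
\frac{\partial\cF_\b(f)}{\partial r_\a}=\int_0^1f_\a(\log f_\a+\b\varphi_\a)\,dx=c_\a=\log f_\a(0)+\frac\b2(Jr)_\a .
\]
Thus $f_\a(0)/g_\a(0)$ does not depend on $\a$, and by \eqref{exclusion} it equals $1$. The two profiles solve the same differential equation with the same initial value, so $f=g$.

\subsection{Uniqueness at high temperature}

Let $f$ and $g$ be solutions of the ELE. Put $\phi_\a=r_\a(f_\a-g_\a)$, $\Phi_\a(x)=\int_0^x\phi_\a$, and $d_\a=\int|\phi_\a|$. The Cauchy-Schwarz inequality, Pinsker's inequality, and an integration by parts using \eqref{ELE} give
\[
\Big(\sum_\a d_\a\Big)^2\le\sum_\a\frac{d_\a^2}{r_\a}\le\sum_\a\int_0^1\phi_\a\log\frac{f_\a}{g_\a}
=-\b\sum_{\a,\g}J_{\a\g}\int_0^1\Phi_\a\phi_\g .
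\]
The fields cancel from the last sum because $\sum_\a\phi_\a=0$. Since $\Phi_\a$ vanishes at both endpoints its oscillation is at most $d_\a/2$, and since $\int\phi_\g=0$ this gives $|\int\Phi_\a\phi_\g|\le d_\a d_\g/4$. The right side is therefore at most
\[
\frac{\b J_*}4\sum_{\a\ne\g}d_\a d_\g\le\frac{\b J_*}4\,\frac{n-1}n\Big(\sum_\a d_\a\Big)^2 .
\]
Under the hypothesis of Theorem~\ref{unique}(b) all the $d_\a$ must vanish.

\section{The case $Jr=0$}\label{balanced}

Now $M\one=0$, and the ELE read
\begin{equation}\label{ELE2}
(\log f_\a)'=\b\big(M(f-\one)\big)_\a .
\end{equation}
The right side has integral zero, so each solution extends to a smooth solution of period $1$.

Let $\hat f(k)=\int_0^1f(x)e^{-2\pi ikx}dx\in\mathbb C^n$. When $\cE$ is expanded about $\one$ the linear terms vanish, because $Jr=0$. The quadratic term is $\frac12\sum J_{\a\g}\int\Phi_\a\phi_\g$, where now $\phi_\a=r_\a(f_\a-1)$ and $\Phi_\a=\int_0^x\phi_\a$. For $f\in L^2$, Parseval's formula then yields
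\begin{equation}\label{A}
\cA(f):=-\b_c\,\cE(f)=\sum_{k\ge1}\frac1k\big\langle\hat f(k),H\hat f(k)\big\rangle,\qquad
\cF_\b=\cF_{\b_c}-\theta\cA ,
\end{equation}
with $\theta=\b/\b_c-1$. In particular $\cF_\b$ is rotation invariant.

We first check the bounds on $m$. The spaces $V$, $\bar V$ and $\mathbb C\one$ are mutually orthogonal. So $\dim V\le(n-1)/2$, and $V$ contains no nonzero real vector. Suppose that the components of $u\ne0$ take $d$ distinct nonzero values. By the Vandermonde determinant, $u,\ldots,u^d$ are linearly independent, and their span contains the real vector which equals $1$ where $u_\a\ne0$ and $0$ elsewhere. Hence $u,\ldots,u^k\in V$ forces $k<d$, and then $k\le\dim V$. Thus $m$ is finite and $m\le\dim V$.

\subsection{An inequality on the circle}

For $|z|<1$ let
\[
P_z(x)=\frac{1-|z|^2}{|1-ze^{2\pi ix}|^2}
\]
be the Poisson kernel. Its $k$th Fourier coefficient, $k\ge1$, is $z^k$, and
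\begin{equation}\label{logP}
\log P_z(x)=\sum_{k\ge1}\frac1k\Big(2\re\big(z^ke^{2\pi ikx}\big)-|z|^{2k}\Big).
\end{equation}
The next lemma is the average lemma of \cite{S}, applied to the circle map with derivative $p$. For completeness we include the known proof by Hill's equation; see for example \cite{L}.

\begin{lem}\label{avg}
If $p$ is smooth and positive, with period $1$ and $\int_0^1p=1$, then
\[
\int_0^1\big((\log p)'\big)^2dx\ge4\pi^2\int_0^1(p-1)^2dx .
\]
Equality holds only if $p=P_z$ for some $z$.
\end{lem}

\begin{proof}
Let $\ell=\log p$, $\Psi(x)=\int_0^xp$, and $W=\frac14\ell'^2-\frac12\ell''-\pi^2p^2$. Differentiation shows that for every constant $c$ the function $\psi=p^{-1/2}\sin\pi(\Psi-c)$ satisfies $\psi''=W\psi$. With $c=\Psi(y)$ it is positive on $(y,y+1)$ and has simple zeros at the endpoints. Taking $\chi(x)=\sin\pi(x-y)$ and integrating by parts, we find
\[
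0\le\int_y^{y+1}\Big(\chi'-\frac{\psi'}\psi\chi\Big)^2dx=\frac{\pi^2}2+\int_0^1W(x)\sin^2\pi(x-y)\,dx .
\]
Averaging over $y\in[0,1]$ gives $\pi^2+\int W\ge0$, which is the inequality.

In the case of equality the right side, which is continuous in $y$, vanishes for all $y$. Then $\psi$ is proportional to $\chi$, and $W\equiv-\pi^2$. Both $p^{-1/2}\sin\pi\Psi$ and $p^{-1/2}\cos\pi\Psi$ are thus combinations of $\sin\pi x$ and $\cos\pi x$. The sum of their squares, $1/p$, is a positive function of the form $a+b\cos2\pi(x-x_0)$, that is, a multiple of $|1-ze^{2\pi ix}|^2$ with $|z|<1$.
\end{proof}

\subsection{The critical temperature}\label{proofTc}

Let $f$ solve the ELE. We apply Lemma~\ref{avg} to each $f_\a$, sum with weights $r_\a$, and use \eqref{ELE2}:
\begin{equation}\label{key}
4\pi^2\int_0^1\|f-\one\|^2dx\le\int_0^1\|(\log f)'\|^2dx\le\b^2\lambda^2\int_0^1\|f-\one\|^2dx .
\end{equation}
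For $\b<\b_c$ this gives $f=\one$.

For $\b=\b_c$ equality holds in the lemma for every species, so $f_\a=P_{z_\a}$ for some $z\in\mathbb C^n$. By \eqref{logP}, the $k$th Fourier coefficient of \eqref{ELE2} is then $2\pi iz^k=\b_cMz^k$. This says that $z^k\in V$ for every $k\ge1$. Since $m$ is finite, $z=0$. This proves Theorem~\ref{Tc}(a).

If $\b>\b_c$ and $u\in V$ is a unit vector, the profile $\one+2\e\re(ue^{2\pi ix})$ has $\cF_\b=-\theta\e^2+O(\e^3)$. So $F(\b)<0$, and every minimizer $f$ has $\cA(f)>0$. It remains to exclude a period $1/k$ with $k\ge2$, which we do by rescaling as in \cite{BLS}. The profile $g(x)=f(x/k)$ would have the same entropy as $f$, and $\cA(g)=k\cA(f)$ by \eqref{A}. It would thus have a lower free energy. This proves Theorem~\ref{Tc}(b).

\subsection{The free energy near the uniform profile}

For continuous $f\in\cP$ put $z=\hat f(1)$, $\delta=\max_{\a,x}|f_\a(x)-1|$, and
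\begin{equation}\label{G}
\cG(f)=Q_1(z)+\sum_{k\ge2}\Big[\frac{k-1}k\,\|\hat f(k)-z^k\|^2+\frac1k\,Q_1\big(\hat f(k)\big)\Big].
\end{equation}
Minimizing in each eigenspace of $H$ shows that the $k$th bracket is at least $Q_k(z^k)$, with equality when $\hat f(k)=(k-1)(k-H)^{-1}z^k$. Hence
\begin{equation}\label{Glower}
\cG(f)\ge\sum_{k\ge1}Q_k(z^k).
\end{equation}

\begin{lem}\label{expansion}
As $\delta\to0$,
\begin{gather}
\cF_{\b_c}(f)=(1+O(\delta))\,\cG(f),\label{e1}\\
\sum_{k\ge2}\|\hat f(k)\|^2=O(\cG+\|z\|^4),\qquad\cA(f)=\|z\|^2+O(\cG+\|z\|^4).\label{e2}
\end{gather}
\end{lem}

\begin{proof}
Fix $\a$ and write $P=P_{z_\a}$. Since $|z_\a|\le\delta$, we have $P=1+O(\delta)$. From \eqref{logP},
\[
\int_0^1f_\a\log P=\sum_{k\ge1}\frac1k\Big(|\hat f_\a(k)|^2-|\hat f_\a(k)-z_\a^k|^2\Big).
\]
The function $f_\a-P$ has no Fourier modes $0,\pm1$, so Taylor's theorem gives
\[
\int_0^1f_\a\log\frac{f_\a}P=\frac{1+O(\delta)}2\int_0^1(f_\a-P)^2=(1+O(\delta))\sum_{k\ge2}|\hat f_\a(k)-z_\a^k|^2 .
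\]
Add these two formulas, sum with weights $r_\a$, and subtract $\cA(f)$. The result is $\cG$, with an error $O(\delta)\sum_{k\ge2}\|\hat f(k)-z^k\|^2$. The last sum is at most $2\cG$, which proves \eqref{e1}. Together with $\sum_{k\ge2}\|z^k\|^2=O(\|z\|^4)$, the same bound gives the first part of \eqref{e2}. The second follows from the first, from \eqref{A}, and from $\langle z,Hz\rangle=\|z\|^2-Q_1(z)$.
\end{proof}

\subsection{Critical exponents}

We now prove Theorem~\ref{exponents}(a). By \eqref{A} and Lemma~\ref{expansion}, as $\theta\searrow0$ and $\delta\to0$,
\begin{equation}\label{landau}
\cF_\b(f)=(1+o(1))\,\cG(f)-(1+o(1))\,\theta\|z\|^2 .
\end{equation}

For an upper bound let $u$ attain the minimum in \eqref{kappa}, and put $z=\sqrt s\,u$. Take the profile with $\hat f(k)=z^k$ for all $k\ge1$, except that $\hat f(m+1)=m(m+1-H)^{-1}z^{m+1}$. For small $s$ it lies in $\cP$, and $\cG=\kappa s^{m+1}+O(s^{m+2})$. Since $\theta=(m+1)\kappa s^m$,
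\begin{equation}\label{upper}
F(\b)\le-(m+o(1))\,\kappa s^{m+1}.
\end{equation}

Now take any sequence of minimizers with $\theta\searrow0$. By Section~\ref{existence} and Theorem~\ref{Tc}(a) they converge uniformly to $\one$, so \eqref{landau} applies. As $F<0$, we have $z\ne0$ eventually. Define
\[
u=\frac z{\|z\|},\qquad t=\frac{\|z\|^2}s,\qquad q=\frac{\cG}{\kappa\|z\|^{2m+2}} .
\]
From \eqref{Glower},
\begin{equation}\label{q}
\kappa q\ge\sum_{k=1}^{m+1}\|z\|^{2(k-m-1)}Q_k(u^k).
\end{equation}
Along a subsequence on which $q$ is bounded and $u\to u_*$, this forces $Q_k(u_*^k)=0$ for $k\le m$, so that $u_*\in U$. The last term of \eqref{q} then shows that $\liminf q\ge1$.

On the other hand, \eqref{landau} and \eqref{upper} give
\[
\frac{F(\b)}{\kappa s^{m+1}}=(1+o(1))\,q\,t^{m+1}-(m+1+o(1))\,t\le-m+o(1).
\]
So $t$ is bounded away from $0$ and $\infty$, and $q$ is bounded. Since $t^{m+1}-(m+1)t\ge-m$, with equality only at $t=1$, we conclude that $t\to1$ and $q\to1$. This is the stated behavior of $F$. By \eqref{q} every limit point of $u$ attains the minimum in \eqref{kappa}. Finally $\cG+\|z\|^4=O(s^2)$, so \eqref{e2} gives both $\cA\sim s$ and \eqref{shape}.

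\subsection{The ordered phase when $\dim V=1$}

Let $u$ be a unit vector spanning $V$, so that $m=1$. By compactness, for small $\theta$ all solutions of the ELE are uniformly close to $\one$.

Let $X$ be the Banach space of continuous periodic $\mathbb R^n$-valued functions of mean zero. For small $\phi\in X$ the functional $\cF_\b(\one+\phi)$ is analytic in $(\phi,\theta)$. Its gradient is
\[
\Pi\log(\one+\phi)-(1+\theta)K\phi ,
\]
where $\Pi$ subtracts the mean and $K=\b_cM(d/dx)^{-1}$. The zeros of this gradient are the solutions of the ELE near $\one$. The operator $K$ is compact on $X$ and acts as $H/k$ on the $k$th Fourier mode. The linearization at $\phi=0$, $\theta=0$ is therefore Fredholm of index zero, with kernel $\{2\re(wue^{2\pi ix}):w\in\mathbb C\}$.

Lyapunov-Schmidt reduction to this kernel gives a real analytic function of $(w,\theta)$ whose critical points in $w$ correspond bijectively to the solutions. By rotation invariance it has the form $g(\sigma,\theta)$, with $\sigma=|w|^2$ and $g$ analytic. Since $K$ preserves the kernel, the eliminated component of $\phi$ is $O(|w|^2)$, and so $g=-\theta\sigma+O(\sigma^2)$.

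The nonconstant solutions are given by $\partial_\sigma g=0$, $\sigma>0$. By the implicit function theorem the equation $\partial_\sigma g=0$ defines a single analytic curve $\theta=\Theta(\sigma)$ through the origin. The minimizers lie on it and have $\sigma\sim\theta/2\kappa$ by \eqref{shape}, so $\Theta'(0)=2\kappa>0$. Each small $\theta>0$ thus corresponds to exactly one $\sigma$, that is, to one solution up to rotation. Moreover $F=g(\Theta^{-1}(\theta),\theta)$ is analytic and equals $-\theta^2/4\kappa+O(\theta^3)$. This proves Theorem~\ref{exponents}(b).

\section{Special cases}\label{special}

\subsection{Three species}

For the model of \cite{BLS} with $r=v$ we have $\lambda^2=\sum_{\a<\g}r_\a r_\g J_{\a\g}^2=9v_Av_Bv_C$, which gives the value of $\b_c$ conjectured there.

To find $\kappa$, let $u$ be a unit vector in $V$ and let $S=\sum_\a1/v_\a$. As $\one,u,\bar u$ is an orthonormal basis, $1+2\re(u_\a\bar u_\g)=\delta_{\a\g}/v_\a$. This gives
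\[
\|u^2\|^2=\frac{S-5}4,\qquad|\langle u,u^2\rangle|^2=\frac14\Big|\sum_\a u_\a\Big|^2=\frac{S-9}8 .
\]
Also $\langle\one,u^2\rangle=\langle\bar u,u\rangle=0$. Hence $|\langle\bar u,u^2\rangle|^2=(S-1)/8$, and $\kappa=(S-1)/24$ by \eqref{Q}. The specific heat jumps by $12/(S-1)$.

\subsection{Cyclically symmetric couplings}\label{cyclic}

Let $r_\a=1/n$, with species labeled modulo $n$, and let $e_k$ be the vector with components $e^{-2\pi ik\a/n}$. The $e_k$ are orthonormal, and $e_ke_l=e_{k+l}$ componentwise.

In the \emph{cyclic model} the only nonzero couplings are $J_{\a+1,\a}=-J_{\a,\a+1}=1$; for $n=3$ this is the standard ABC model. Here $Me_k=(2i/n)\sin(2\pi k/n)\,e_k$, so
\[
\b_c=\frac{\pi n}{\max_k\sin(2\pi k/n)} .
\]
If $n\not\equiv2\pmod4$ then $\dim V=1$. If $n=4l+2$ then $V$ is spanned by $e_l$ and $e_{l+1}$. For $l\ge2$ the square of any vector in $V$ is orthogonal to $V$, so again $m=1$. For $n=6$, however, $e_1^2=e_2\in V$. In that case $m=2$, the set $U$ consists of the unit multiples of $e_1$, and $\kappa=Q_3(e_3)=2/9$. The six species cyclic model is therefore tricritical, with order parameter exponent $1/4$, while every other cyclic model has exponent $1/2$.

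More generally, the couplings
\begin{equation}\label{circ}
J_{\a\g}=2\sum_{1\le j<n/2}\mu_j\sin\frac{2\pi j(\a-\g)}n
\end{equation}
are balanced and give $Me_{\pm j}=\pm i\mu_je_{\pm j}$. Take $\mu_j=1$ for $j\le k$ and $\mu_j=0$ otherwise. Then $V$ is spanned by $e_1,e_1^2,\ldots,e_1^k$, so $m=k$. Every integer from $1$ to $(n-1)/2$ is thus a value of $m$.

\subsection{Four species in a staggered field}

To prove Theorem~\ref{examples}(a), add the fields $\xi_\a=(-1)^{\a+1}h/2$, $0<h<1$, to the cyclic model with $n=4$. Then $J_{\a+1,\a}=w_\a$, where $w_1=w_3=1+h$ and $w_2=w_4=1-h$, and $(Jr)_1=-h/2\ne0$. By Theorem~\ref{unique}(b) the minimizer is unique for $\b<16/3$.

The model is invariant under $\a\to\a+2$, so a unique minimizer must have $f_1=f_3$ and $f_2=f_4$. With $p_\a=\iint_{x<y}f_{\a+1}(x)f_\a(y)\,dx\,dy$, the energy is
\[
\cE=\frac1{16}\sum_\a w_\a\Big(p_\a-\frac12\Big).
\]
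A symmetric profile has $p_1=p_3=1-p_2=1-p_4$, and hence $\sum w_\a p_\a\ge2(1-h)$. The profile made of four pure blocks in the order $1,2,3,4$ has $\sum w_\a p_\a=1-h$. The first term of \eqref{F} equals $\log4$ for this profile, and is nonnegative for all profiles. So for $\b>16\log4/(1-h)$ no minimizer is symmetric, and there are at least two.

\subsection{Five species and a first order transition}

To prove Theorem~\ref{examples}(b), take $n=5$ in \eqref{circ}, with $\mu_1=1-\e$ and $\mu_2=1$. For $0\le\e<1$ we have $\b_c=2\pi$. For $\e>0$ the space $V$ is spanned by $e_2$, so the transition at $\b_c$ is of second order. We show that for small $\e>0$ the energy jumps at some $\theta\in(0,2\e)$.

Write $\cA_\e$ for the functional \eqref{A}, and let $\cG$ and $Q_k$ refer to the model with $\e=0$. Then
\[
\cA_\e=\cA_0-\e\sum_{k\ge1}\frac1k\Big(|\langle e_1,\hat f(k)\rangle|^2-|\langle e_{-1},\hat f(k)\rangle|^2\Big).
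\]
Put $z_j=\langle e_j,z\rangle$, $a=|z_1|^2$ and $b=|z_2|^2$, and note that $\|z\|^2-a-b\le Q_1(z)\le\cG$. For $0\le\theta\le2\e$, as $\e$ and $\delta$ tend to zero, Lemma~\ref{expansion} gives
\begin{align}
\cF_\b&=(1+o(1))\,\cG-\theta(a+b)+\e a+o(\e\|z\|^2),\label{five}\\
\cA_\e&=(1+o(1))\,\|z\|^2+O(\cG).\label{fiveA}
\end{align}
These formulas apply to minimizers, which converge uniformly to $\one$ by Section~\ref{existence} and Theorem~\ref{Tc}(a).

Consider a sequence with $\e\to0$ and $\theta/\e\to t\in[0,2]$. We use two trial profiles. The first is $f_\a=P_{z_\a}$ with $z=\sqrt{c\e}\,e_1$ and $c>0$ fixed; it has $\cG=O(\e^3)$. The second has $z=\sqrt{3t\e/2}\,e_2$, $\hat f(2)=z^2/3$, and $\hat f(k)=z^k$ for $k\geq3$; it has $\cG=b^2/3+O(\e^3)$. They give
\begin{equation}\label{trials}
\limsup\frac F{\e^2}\le-c\,(t-1)\quad\text{for all }c>0,\qquad\limsup\frac F{\e^2}\le-\frac34t^2 .
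\end{equation}

Suppose that along the sequence there are minimizers with $\cA_\e\le3\e$. Since $\cF_{\b_c}\ge0$ by Theorem~\ref{Tc}, we have $F\ge-6\e^2$, and the first bound in \eqref{trials} forces $t\le1$. In particular, for small $\e$ every minimizer at $\theta=2\e$ has $\cA_\e>3\e$.

Suppose further that these minimizers have $\cA_\e=3\e$. As $F\le0$, \eqref{five} gives $\cG=O(\e\|z\|^2)$, and then \eqref{fiveA} gives $\|z\|^2\sim3\e$. Thus $\cG=O(\e^2)$ and $z=z_1e_1+z_2e_2+O(\e)$, so that
\[
z^2=z_1^2e_2+2z_1z_2e_{-2}+z_2^2e_{-1}+O(\e^{3/2}),\qquad
\cG\ge Q_2(z^2)=\frac{4ab+b^2}3+o(\e^2).
\]
Pass to a subsequence along which $b/\e\to y\in[0,3]$ and $a/\e\to3-y$. By \eqref{five},
\[
\liminf\frac F{\e^2}\ge y(3-y)+3(1-t)\ge3(1-t).
\]
With the second bound in \eqref{trials} this gives $(t-2)^2\le0$, contradicting $t\le1$. Hence for small $\e$ no minimizer with $0\le\theta\le2\e$ has $\cA_\e=3\e$.

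Fix such an $\e$. Consider the set of $\theta\in[0,2\e]$ at which some minimizer has $\cA_\e<3\e$, and the set at which some minimizer has $\cA_\e>3\e$. By Section~\ref{existence} and what we have just shown, both are closed. They cover the interval, the first contains $0$, and the second contains $2\e$. They therefore have a common point, which is neither endpoint. At that temperature two nonuniform minimizers have different energies. Each minimizer $f$ gives a supporting line to the concave function $F(\b)$, of slope $\cE(f)$, so $F$ is not differentiable there.

\appendix
\section{Periods of conservative Lotka-Volterra systems}\label{LV}

The argument of Section~\ref{proofTc} applies to any system
\[
\dot y_\a=y_\a\Big(b_\a+\sum_\g A_{\a\g}y_\g\Big),\qquad\a=1,\ldots,n,
\]
which is conservative in the sense that $d_\a A_{\a\g}=-d_\g A_{\g\a}$ for some $d_\a>0$. Let $y$ be a positive nonconstant solution with period $\tau$ and time average $y^*$. Averaging $\dot y_\a/y_\a$ shows that $y^*$ is an equilibrium. If $\omega$ is the largest frequency of the linearization at $y^*$, then
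\begin{equation}\label{period}
\tau\omega>2\pi .
\end{equation}
Indeed, $f_\a(x)=y_\a(\tau x)/y_\a^*$ satisfies \eqref{ELE2} with $\b=\tau$ and $M_{\a\g}=A_{\a\g}y_\g^*$. This matrix is antisymmetric for the weights $d_\a y_\a^*$ and is similar to the Jacobian at $y^*$, so its norm is $\omega$. Thus \eqref{key} holds, with these weights, and gives $\tau\omega\ge2\pi$. Equality is excluded as before, since that step used only the absence of nonzero real vectors in $V$.

For two species \eqref{period} follows from the monotonicity of the period \cite{W}. In any dimension, Yorke's bound \cite{Y} has the same form, but with $\omega$ replaced by a Lipschitz constant for the vector field along the whole orbit.

\end{document}
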